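\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf The Orlik-Terao recursion and M\"obius inversion}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
Moseley, Proudfoot, and Young used the intersection cohomology of hypertoric varieties to prove a recursive formula for the Orlik-Terao algebra of type $A_{n-1}$ as a graded representation of $S_n$. We give an elementary proof of their formula, using partial fractions and M\"obius inversion.
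\end{quote}}

\section{Introduction}
Let $OT_n$ be the algebra generated by the rational functions $\frac{1}{x_i-x_j}$ on $\C^n$. It is a free module over a polynomial ring $R_n$ in $n-1$ variables, and we write $M_n := OT_n\otimes_{R_n}\C$. Let $M_n^c$ be $M_n$ with its grading reversed, and let $C_n$ be the cohomology of the space of $n$ distinct labeled points in $\R^3$. The main theorem of Moseley, Proudfoot, and Young \cite[Theorem 3.2]{MPY} expresses the graded $S_n$ representation $OT_n$ as a sum over set partitions, in which a partition with $\ell$ blocks contributes $C_\ell$ tensored with one copy of $M_k^c\otimes R_k$ for each block of size $k$. We restate it as Theorem \ref{recursion}.

Their proof, which is the only one that we know of, starts from the theorem of Braden and Proudfoot that $OT_n$ is the equivariant intersection cohomology of a hypertoric variety \cite{BP}. It then uses the strata and normal slices of that variety, Poincar\'e duality, and two spectral sequences. Pagaria later found a closed formula for the character of $OT_n$ \cite{Pagaria}, by way of a spectral sequence for configurations in $SU(2)$ and a calculation with plethysms.

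Our proof needs none of these tools. The ring $R_n$ acts on $OT_n$ by multiplication, but it also acts by differentiation, and the two actions give two formulas for the graded trace of a permutation $g$. We equate them and replace the grading variable $q$ with $q^{-1}$. The result is an identity on the poset of set partitions fixed by $g$. Setting $q=0$ in this identity determines the M\"obius function of the poset, and applying M\"obius inversion to the same identity gives the theorem.

The two module structures are already known. Multiplication was treated by Proudfoot and Speyer \cite{PS}, and differentiation by Brion and Vergne \cite{BV} and by Terao \cite{Terao}. Our contribution is to show that the recursion follows from comparing them. Both results have short proofs in type $A$, which we include. We quote only Cohen's classical description of $C_n$ and one textbook fact about systems of parameters.

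Section \ref{sec:structure} describes the two module structures, and Section \ref{sec:recursion} proves the recursion. In Section \ref{sec:su2}, which is not needed for the main theorem, we observe that the same calculation also recovers the main conjecture of \cite{MPY}, first proved by Pagaria.

\section{Two module structures}\label{sec:structure}
We first give a basis for $OT_n$ (Section \ref{sec:ot}), and then use it to study multiplication (Section \ref{sec:mult}) and differentiation (Section \ref{sec:diff}). All of our graded vector spaces live in even degrees, and we write $H(V,q) := \sum q^i\dim V_{2i}$.

\subsection{The Orlik-Terao algebra}\label{sec:ot}
The {\bf Orlik-Terao algebra} $OT_n\subset\C(x_1,\ldots,x_n)$ is generated by the functions $e_{ij} := \frac{1}{x_i-x_j}$, placed in degree two. For distinct $i,j,k$, we have
\begin{equation}\label{relations}
e_{ji}=-e_{ij}\qquad\text{and}\qquad e_{ik}e_{jk} = e_{ij}e_{jk}-e_{ij}e_{ik}.
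\end{equation}
A monomial in $\{e_{ij}\mid i<j\}$ determines a graph on $[n]$, with an edge for each variable that appears. Its {\bf support} is the partition of $[n]$ into the components of this graph. We call a monomial, or its graph, {\bf standard} if every vertex has at most one smaller neighbor. There are $n!$ standard graphs. Each is a forest, since the largest vertex of a cycle has two smaller neighbors. The next lemma gives the familiar broken circuit basis \cite{PS}.

\begin{lemma}\label{basis}
The standard monomials form a basis for $OT_n$. Using only the relations \eqref{relations}, any monomial can be written as a linear combination of standard monomials with the same support and degree. In particular, these relations present $OT_n$.
\end{lemma}

\begin{proof}
A nonstandard monomial has a factor $e_{ik}e_{jk}$ with $i<j<k$. Rewriting this factor by \eqref{relations} preserves support and degree, and it lowers the sum of the second indices, so the process terminates.

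A standard monomial is the product of a standard monomial in $OT_{n-1}$ with either $1$ or some $e_{in}^a$, where $i<n$ and $a\geq 1$. By uniqueness of partial fractions in $x_n$, the latter functions are linearly independent over $\C(x_1,\ldots,x_{n-1})$. Linear independence of the standard monomials follows by induction on $n$.
\end{proof}

Counting standard monomials, we find that
\begin{equation}\label{hilbert}
H(OT_n,q) = \prod_{k=2}^n\left(1+\frac{(k-1)q}{1-q}\right) = \frac{h_n(q)}{(1-q)^{n-1}},
\end{equation}
where $h_n(q) := \prod_{k=2}^n\big(1+(k-2)q\big)$.

\subsection{Multiplication}\label{sec:mult}
Let $R_n := \C[z_1,\ldots,z_n]/\langle z_1+\cdots+z_n\rangle$, with $z_i$ in degree two. We let $z_i$ act on $OT_n$ as multiplication by $\sum_{j\neq i}e_{ij}$, and we put $M_n := OT_n\otimes_{R_n}\C$. The following is a special case of \cite[Proposition 7]{PS}.

\begin{proposition}\label{mult}
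We have $OT_n\cong M_n\otimes R_n$ as graded representations of $S_n$, and $H(M_n,q)=h_n(q)$.
\end{proposition}

\begin{proof}
A graded algebra that is free over one homogeneous system of parameters is free over every other \cite[Theorem 2.3.1]{Sturmfels}. We will find one system over which $OT_n$ is free, and then check that $z_1,\ldots,z_{n-1}$ is also a system of parameters.

Let $u_k := \sum_{i<k}e_{ik}$, and consider the $OT_{k-1}[u_k]$-submodule of $OT_k$ generated by $1,e_{2k},\ldots,e_{k-1,k}$. It contains $e_{1k}$. By \eqref{relations}, it contains $e_{ik}e_{jk}$ for $i\neq j$, hence it also contains $e_{ik}^2 = u_ke_{ik}-\sum_{j\neq i,k}e_{ik}e_{jk}$. It is therefore a subalgebra, so it is all of $OT_k$. By induction, $OT_n$ has a set of module generators over $\C[u_2,\ldots,u_n]$ whose degrees are enumerated by $h_n(q)$. Equation \eqref{hilbert} shows that the $u_k$ are algebraically independent and that these generators form a basis.

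Next, suppose that $e_{ij}\mapsto c_{ij}$ is a homomorphism $OT_n\to\C$ that kills each $z_i$. If $i,j,k$ are distinct and $c_{ij}c_{jk}\neq 0$, then \eqref{relations} gives $c_{ik}\neq 0$ and $c_{ik}^{-1}=c_{ij}^{-1}+c_{jk}^{-1}$. We may therefore choose numbers $y_i$ such that $c_{ij}^{-1}=y_i-y_j$ whenever $c_{ij}\neq 0$. Then
$$0 = \sum_i y_i\sum_{j\neq i}c_{ij} = \sum_{i<j}(y_i-y_j)c_{ij} = \#\{i<j\mid c_{ij}\neq 0\},$$
so every $c_{ij}$ is zero. By the Nullstellensatz, $z_1,\ldots,z_{n-1}$ is a system of parameters.

Thus $OT_n$ is free over $R_n$, and any graded equivariant section of $OT_n\to M_n$ induces the desired isomorphism. The formula for $H(M_n,q)$ follows from \eqref{hilbert}.
\end{proof}

\subsection{Differentiation}\label{sec:diff}
Let $C_n := H^*(\Conf(n,\R^3);\C)$. Cohen showed that $C_n$ has dimension $n!$, and that it is presented, $S_n$-equivariantly, by degree two generators $e_{ij}$ subject to \eqref{relations} and $e_{ij}^2=0$ \cite[Chapter III]{Cohen}. In other words, $C_n\cong OT_n/\langle e_{ij}^2\rangle$.

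Our definitions make sense with any nonempty finite set $I$ in place of $[n]$, and we then write $OT(I)$, $R(I)$, $M(I)$, and $C(I)$. We regard a partition $B$ of $[n]$ as the set of its blocks, so that $C(B)$ is the cohomology of the space of configurations labeled by the blocks of $B$. We write $A\leq B$ if $A$ refines $B$, and we put
$$OT_B := \bigotimes_{b\in B}OT(b),\qquad M_B := \bigotimes_{b\in B}M(b),\qquad R_B := \bigotimes_{b\in B}R(b).$$
By Lemma \ref{basis}, multiplication identifies $OT_B$ with the span of the standard monomials whose support refines $B$.

Let $U_B\subset\C^n$ be the space of vectors whose coordinates sum to zero on each block. It has dimension $r(B) := n-|B|$, and orthogonal projection onto $U_B$ identifies $R_B$ with $\Sym U_B$. Thus $R_B$ acts on $OT_n$ by constant coefficient differential operators, with $U_B$ raising degrees by two.

Finally, let $T_B\subset OT_n$ be the span of all monomials with support $B$ and degree $2r(B)$. The following is the type $A$ case of results of Brion and Vergne \cite[Theorem 1]{BV} and Terao \cite[Theorem 1.3 and Propositions 2.1 and 2.2]{Terao}.

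\begin{proposition}\label{diff}
There are isomorphisms of graded vector spaces
$$OT_B\;\cong\;\bigoplus_{A\leq B}T_A\otimes R_A\qquad\text{and}\qquad C_n\;\cong\;\bigoplus_A T_A.$$
The first is equivariant for the stabilizer of $B$, and the second is equivariant for $S_n$.
\end{proposition}

\begin{proof}
The maps from right to left are $f\otimes\partial\mapsto\partial f$ and the projection $OT_n\to C_n$. Both are graded and equivariant. For a standard forest $F$, let $e_F$ be the squarefree monomial with graph $F$. By Lemma \ref{basis}, the monomials $e_F$ with support $A$ form a basis for $T_A$.

Fix such an $F$, and write $e_F=(\alpha_1\cdots\alpha_r)^{-1}$, where $r=r(A)$ and the $\alpha_s$ are the linear forms $x_i-x_j$ attached to the edges of $F$. These forms restrict to a basis for $U_A^*$. If $\partial_1,\ldots,\partial_r\in U_A$ is the dual basis, then $\partial_1^{a_1}\cdots\partial_r^{a_r}e_F$ is a nonzero multiple of $\alpha_1^{-a_1-1}\cdots\alpha_r^{-a_r-1}$. Hence $e_F\otimes R_A$ maps isomorphically onto the span of the monomials with graph $F$. Summing over $F$, we obtain the first isomorphism.

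The $n!$ monomials $e_F$ span $C_n$, because all other standard monomials vanish there. They therefore form a basis, which gives the second isomorphism.
\end{proof}

\section{Computing \boldmath{$M_n$} via M\"obius inversion}
We now compare the traces on the two descriptions of $OT_B$.

\subsection{The recursion}\label{sec:recursion}
Define $M_n^c$ by $(M_n^c)_i := (M_n)_{4(n-1)-i}$, and let $M_B^c := \bigotimes_{b\in B}M^c(b)$. For each $\la\vdash n$, choose a partition of $[n]$ with block sizes $\la_1,\ldots,\la_{\ell(\la)}$, and let $S_\la\subset S_n$ be its stabilizer.

\begin{theorem}[{\cite[Theorem 3.2]{MPY}}]\label{recursion}
For all $n\geq 1$, we have
$$OT_n\;\cong\;\bigoplus_{\la\vdash n}\Ind_{S_\la}^{S_n}\Big(C_{\ell(\la)}\otimes\bigotimes_{j=1}^{\ell(\la)}\big(M^c_{\la_j}\otimes R_{\la_j}\big)\Big)$$
as graded representations of $S_n$. The group $S_\la$ acts on $C_{\ell(\la)}$ through its action on the set of blocks. It acts on the other factors by permuting the blocks and the elements within them.
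\end{theorem}

Equivalently, $OT_n\cong\bigoplus_A C(A)\otimes M_A^c\otimes R_A$, where the sum is over all partitions of $[n]$ and $S_n$ permutes the summands. We will show that the two sides have the same graded character.

Fix $g\in S_n$. For a graded vector space $V$ on which $g$ acts, put
$$[V] := \sum_i q^i\tr(g\mid V_{2i}).$$
Let $\Pi$ be the poset of partitions of $[n]$ that are fixed by $g$, let $\mu$ be its M\"obius function, and let $\hat 0\in\Pi$ be the partition into singletons. In a direct sum indexed by partitions, only the elements of $\Pi$ contribute to the trace of $g$, so {\em from now on all partitions are taken from $\Pi$}. If $A\leq B$, we write $B/A$ for the induced partition of the set $A$. Let
$$d_B := \det(-qg\mid U_B) = \pm q^{r(B)}.$$

\begin{lemma}\label{key}
For all $B\in\Pi$, we have
\begin{equation}\label{reciprocity}
\frac{[M_B^c][R_B]}{d_B} \;=\; \sum_{A\leq B}\frac{[T_A][R_A]}{d_A}.
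\end{equation}
For all $A\leq B$ in $\Pi$, we have
\begin{equation}\label{mobius}
[T_{B/A}] \;=\; \mu(A,B)\,\frac{d_B}{d_A}.
\end{equation}
\end{lemma}

\begin{proof}
Applying Proposition \ref{mult} to each block and comparing with Proposition \ref{diff}, we get
\begin{equation}\label{two}
[M_B][R_B] \;=\; [OT_B] \;=\; \sum_{A\leq B}[T_A][R_A].
\end{equation}
This is an identity of rational functions, because $[R_A]=1/\det(1-qg\mid U_A)$. The substitution $q\mapsto q^{-1}$ has the following effect:
$$[M_B]\mapsto [M_B^c]/d_B^2,\qquad [T_A]\mapsto [T_A]/d_A^2,\qquad [R_A]\mapsto d_A[R_A].$$
The first rule is the definition of $M_B^c$, as $d_B^2=q^{2r(B)}$. The second holds because $T_A$ lives in degree $2r(A)$. The third holds because $g$ and $g^{-1}$ have the same eigenvalues on $U_A$, which is defined over $\R$. This substitution turns \eqref{two} into \eqref{reciprocity}.

Now set $q=0$ in \eqref{reciprocity}. On the right, $[T_A]/d_A$ is a constant and $[R_A]$ becomes $1$. On the left, we get $1$ if $B=\hat 0$. For $k\geq 2$, the polynomial $H(M_k,q)=h_k(q)$ has degree $k-2$, so $M_k^c$ vanishes in degrees at most $2(k-1)$. Thus, if $B\neq\hat 0$, then $[M_B^c]$ is divisible by $q^{r(B)+1}$, and we get $0$. This is the recurrence that defines the M\"obius function, so
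$$[T_B]=\mu(\hat 0,B)\,d_B.$$

To obtain \eqref{mobius}, apply this formula to the permutation that $g$ induces on the set $A$. The map $B\mapsto B/A$ identifies $\{B\in\Pi\mid B\geq A\}$ with the poset of partitions fixed by that permutation, so $[T_{B/A}]=\mu(A,B)\,d_{B/A}$. Summing coordinates over the blocks of $A$ gives an equivariant isomorphism $U_B/U_A\cong U_{B/A}$, so $d_{B/A}=d_B/d_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
Apply M\"obius inversion to \eqref{reciprocity}, multiply by $d_B$, and use \eqref{mobius}:
$$[T_B][R_B] \;=\; \sum_{A\leq B}\mu(A,B)\,\frac{d_B}{d_A}\,[M_A^c][R_A] \;=\; \sum_{A\leq B}[T_{B/A}][M_A^c][R_A].$$
Now sum over $B$. By Proposition \ref{diff}, we have $\sum_B[T_B][R_B]=[OT_n]$ and $\sum_{B\geq A}[T_{B/A}]=[C(A)]$. Therefore
$$[OT_n] \;=\; \sum_{A}[C(A)][M_A^c][R_A].$$
Since this holds for every $g\in S_n$, the two graded representations are isomorphic.
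\end{proof}

\begin{remark}
The steps in Lemma \ref{key} have precedents. The substitution $q\mapsto q^{-1}$ is the one that computes the Hilbert series of a canonical module \cite{Stanley-Hilbert}. Equation \eqref{mobius} is a version of the classical relationship between characters and the M\"obius functions of fixed point partition lattices \cite{Hanlon,Stanley-groups}; see \cite{Proudfoot} for a general equivariant formalism. The decomposition by support and the bound on the top degree of $M_n$ are also central to Pagaria's argument \cite{Pagaria}.
\end{remark}

\subsection{Configurations in \boldmath{$SU(2)$}}\label{sec:su2}
Let $D_n$ be the cohomology of $\Conf(n,SU(2))/SU(2)$. The following statement is \cite[Conjecture 2.10]{MPY}. It was proved in \cite{Pagaria} and extended to all connected graphs in \cite{CDHP,CP}.

\begin{corollary}
We have $M_n\cong D_n$ as graded representations of $S_n$.
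\end{corollary}

\begin{proof}
Let $m$ be the number of fixed points of $g$. Forgetting a point exhibits $\Conf(n,\R^3)\cong\Conf(n+1,SU(2))/SU(2)$ as an equivariant bundle over $\Conf(n,SU(2))/SU(2)$, whose fiber is $S^3$ with $n$ punctures. As in \cite[Proposition 2.5]{MPY}, the base is simply connected and all cohomology is even, so $[C_n]=(1+(m-1)q)[D_n]$. We must show that $[M_n]$ satisfies the same equation.

Consider the polynomial
$$P(a_1,\ldots,a_n) := \sum_{B\in\Pi}\mu(\hat 0,B)\prod_\gamma a_{|\gamma|},$$
where $\gamma$ runs over the cycles of $g$ on the set $B$. Suppose first that $\sigma$ is a permutation of a finite set $Y$ and that $a_k$ is the number of fixed points of $\sigma^k$. Then $\prod_\gamma a_{|\gamma|}$ counts the maps $f:[n]\to Y$ that satisfy $fg=\sigma f$ and are constant on the blocks of $B$. By M\"obius inversion, $P(a)$ counts the injections that satisfy $fg=\sigma f$.

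Such an injection takes fixed points to fixed points and non-fixed points to non-fixed points. Hence $P(a)$ is $a_1(a_1-1)\cdots(a_1-m+1)$ times a number that is unchanged when we add a fixed point to $Y$. Adding a fixed point replaces $a$ with $a+\mathbf{1}$, where $\mathbf 1=(1,\ldots,1)$, so
\begin{equation}\label{shift}
(a_1+1)\,P(a) \;=\; (a_1+1-m)\,P(a+\mathbf 1).
\end{equation}
The vector $a$ is an invertible linear function of the numbers of cycles of $\sigma$ of lengths $1,\ldots,n$. These numbers are arbitrary nonnegative integers, so \eqref{shift} is an identity of polynomials.

Now take $a_k=-q^{-k}$, and let $d$ be the value of $d_B$ at the partition with one block. The quotient $\C^n/U_B$ is the permutation representation $\C^B$, and a $k$-cycle contributes a factor of $s^k+a_k$ to $\det(s-q^{-1}g\mid\C^B)$. Taking $s=0$ and $s=1$, and using Proposition \ref{diff} and Equation \eqref{mobius}, we obtain
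\begin{align*}
[C_n] &= \sum_B\frac{\mu(\hat 0,B)}{\det(-q^{-1}g\mid U_B)} = d\,\frac{P(a)}{a_1},\\
[M_n][R_n]=[OT_n] &= \sum_B\frac{\mu(\hat 0,B)}{\det(1-q^{-1}g\mid U_B)} = d\,[R_n]\,\frac{P(a+\mathbf 1)}{a_1+1}.
\end{align*}
By \eqref{shift}, we conclude that $[C_n]=\frac{a_1+1-m}{a_1}[M_n]=(1+(m-1)q)[M_n]$.
\end{proof}

\begin{thebibliography}{MPY17}

\bibitem[BP09]{BP}
Tom Braden and Nicholas Proudfoot, \emph{The hypertoric intersection cohomology ring}, Invent. Math. \textbf{177} (2009), 337--379.

\bibitem[BV99]{BV}
Michel Brion and Mich\`ele Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey-Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 715--741.

\bibitem[CDHP]{CDHP}
Colin Crowley, Galen Dorpalen-Barry, Andr\'e Henriques, and Nicholas Proudfoot, \emph{The geometry of zonotopal algebras I: cohomology of graphical configuration spaces}, \textsf{arXiv:2502.12768}.

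\bibitem[CLM76]{Cohen}
Frederick R. Cohen, Thomas J. Lada, and J. Peter May, \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics, vol. 533, Springer, 1976.

\bibitem[CP]{CP}
Colin Crowley and Nicholas Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties}, \textsf{arXiv:2505.05324}.

\bibitem[Han81]{Hanlon}
Phil Hanlon, \emph{The fixed-point partition lattices}, Pacific J. Math. \textbf{96} (1981), 319--341.

\bibitem[MPY17]{MPY}
Daniel Moseley, Nicholas Proudfoot, and Ben Young, \emph{The Orlik-Terao algebra and the cohomology of configuration space}, Exp. Math. \textbf{26} (2017), 373--380, \textsf{arXiv:1603.01189}.

\bibitem[Pag]{Pagaria}
Roberto Pagaria, \emph{The Frobenius character of the Orlik-Terao algebra of type A}, \textsf{arXiv:2203.08265}.

\bibitem[Pro21]{Proudfoot}
Nicholas Proudfoot, \emph{Equivariant incidence algebras and equivariant Kazhdan--Lusztig--Stanley theory}, Algebr. Comb. \textbf{4} (2021), 675--681.

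\bibitem[PS06]{PS}
Nicholas Proudfoot and David Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem[Sta78]{Stanley-Hilbert}
Richard P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem[Sta82]{Stanley-groups}
Richard P. Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A \textbf{32} (1982), 132--161.

\bibitem[Stu93]{Sturmfels}
Bernd Sturmfels, \emph{Algorithms in invariant theory}, Springer, 1993.

\bibitem[Ter02]{Terao}
Hiroaki Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra \textbf{250} (2002), 549--558.

\end{thebibliography}

\end{document}
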